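\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}

\title{Diversity Preferences Without Intersectionality:\\ What the Substitutes Condition Allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\citet{celebi2023} shows that an institution that evaluates diversity by marginal distributions violates the substitutes condition if all of its ideal selections represent every group. I replace this impossibility with a characterization. With at least three positions, a preference over total score and marginal distributions satisfies gross substitutes if and only if it adds to the total score a discretely concave objective in one dimension, fixed bonuses in the others, and a restricted family of penalties on homogeneous selections. For arbitrary ordinal preferences, the maximizers of these indices are exactly the sets of ideal distributions compatible with substitutes. I also extend the impossibility to partly intersectional preferences and to arbitrary applicant pools.
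\end{abstract}

\section{Introduction}

Employers and schools commonly track the gender, racial and income composition of the people they select one dimension at a time. Many also recruit in markets where the existence of a stable outcome rests on the substitutes condition \citep{kelso1982,roth1984}. \citet[Proposition 4]{celebi2023} identifies a conflict between the two. If preferences depend only on marginal distributions, and every most preferred set contains a member of every group, then the induced choice rule violates substitutes.

That result leaves open which preferences over marginals do satisfy substitutes. It is silent as soon as one ideal set omits one group, as typically happens when an institution protects some groups and not others. It also says nothing about institutions that track some intersections, or about pools in which no ideal set is available. This paper addresses these questions.

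\paragraph{Characterization.} A natural guess is that the institution can balance one dimension and must treat all others through fixed bonuses. This guess misses exactly one instrument: a penalty that applies when \emph{everyone} selected belongs to a category such as white men. Proposition \ref{p:main} shows that these three ingredients, subject to explicit compatibility conditions, generate all preferences over total score and marginals that satisfy gross substitutes. No separability is assumed, and the number of dimensions and groups is arbitrary. The result holds for every capacity of at least three and fails for capacity two.

\paragraph{Ideal Distributions.} I then turn to the ordinal model without scores in which the impossibility was proved. Proposition \ref{p:ideal} gives a necessary and sufficient condition for a set of marginal distributions to be the ideal set of a preference satisfying substitutes. In all dimensions but one, the institution must regard token representation as no worse than parity. Proposition \ref{p:report} shows that some ideal set is completely homogeneous in all dimensions but one. It also gives an impossibility for institutions that use every cross-tabulation except the full one.

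\paragraph{Arbitrary Pools.} Proposition \ref{p:pool} restricts the choice from any pool in which the chosen composition is unique. With two dimensions, it says that one of them separates all the identities that are partly accepted and partly rejected. I show that the analogous statement is false with three dimensions, so the characterization of ideal sets does not extend to entire ordinal choice rules.

\paragraph{Related Literature.} The closest work is \citet{celebi2023}; see also its revision, \citet{celebi2024}. The proof of Proposition \ref{p:report} abstracts his idea of selecting an extreme ideal distribution and swapping traits between individuals. Intersectionality originates with \citet{crenshaw1989}, and \citet{carvalho} study its consequences for representation. Nested categories are known to be well behaved \citep{huang2010,fleiner2016}. \citet{aygun2026} show that non-nested reservations can make every merit-undominated rule violate substitutes, while \citet{sonmez2022} obtain substitutes by counting each individual toward one reservation only.

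\citet{yokote}, \citet{bando2025} and \citet{echenique2026} relate path independence to exchange properties of general preferences. \citet{kojima2020,kojima2024} characterize the constraints and transfers that preserve substitutes across whole classes of valuations. My question is instead which individual preferences satisfy substitutes when they depend only on marginals.

The tools come from discrete convex analysis \citep{murota2003}. The link between gross substitutes and discrete concavity is due to \citet{fujishige2003}; \citet{baldwin2023} study substitutes without quasilinearity. I rely on the local description of discrete concavity by trees \citep{hirai2004}, which \citet{balkanski2020} use to study sums of valuations. The main new step determines these trees, and how they fit together, when only marginals matter.

\section{Model}

There are $N\ge2$ dimensions. Dimension $l$ has a finite set $\Theta_l$ of at least two \emph{groups}, and $\Theta=\Theta_1\times\dots\times\Theta_N$ is the set of \emph{identities}. Individual $i$ has an identity $\theta(i)$ and a score $s(i)$. An institution with capacity $q\ge2$ has a complete preorder $\succeq$ on $q$-element sets that depends only on identities and scores. From a finite pool $I$, it chooses the collection $C(I)$ of best $q$-element subsets; if $|I|<q$, it takes everyone. Any finite pool can arise.\footnote{With a single score, a population with $q$ individuals of each identity suffices, since further copies do not change which compositions are available.}

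For a finite set $V$, let $\Delta_k(V)$ be the set of vectors in $\mathbb Z_+^V$ with sum $k$. I identify $v\in V$ with its unit vector. The \emph{composition} $x(J)\in\Delta_{|J|}(\Theta)$ counts the members of $J$ by identity. The \emph{marginals} of $x\in\Delta_k(\Theta)$ count them by group, and form an element $M(x)$ of
\[
\MM_k=\Delta_k(\Theta_1)\times\dots\times\Delta_k(\Theta_N).
\]
Every element of $\MM_k$ arises in this way. I write $M(J)$ for $M(x(J))$ and $m+\theta$ for $m+M(\theta)$. As in \citet{celebi2023}, $\succeq$ \emph{does not consider intersectionality} if it is indifferent between any two sets with the same marginals and the same multiset of scores.

\begin{defn}
Consider any pool $I$, any $J\in C(I)$ and any $\tilde J\subseteq J$. The rule $C$ satisfies \textbf{substitutes} if, after removing individuals outside $\tilde J$, some chosen set still contains $\tilde J$. It satisfies \textbf{gross substitutes} if the same is true after lowering scores of individuals outside $\tilde J$.
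\end{defn}

A function $f:\Delta_q(V)\to\mathbb R$ is \emph{M-concave} if, whenever $x_v>y_v$, there is $v'$ with $x_{v'}<y_{v'}$ and
\[
f(x)+f(y)\le f(x-v+v')+f(y+v-v').
\]
Sums of concave functions of the counts in disjoint categories are examples. For $|V|=2$, M-concavity is ordinary concavity in one count.

A \emph{box} is a nonempty set $S=S_1\times\dots\times S_N\subseteq\Theta$. It is a \emph{cylinder} if $S_l\ne\Theta_l$ for exactly one $l$, and \emph{narrow} if this holds for at least two. Let $B(m)$ be the box whose $l$th factor is the support of $m_l$. All members of $J$ have identities in a box $S$ if and only if $B(M(J))\subseteq S$. Thus the marginals reveal whether a set is confined to a box.

\section{Analysis}

\subsection{Characterization}

In this subsection scores range over $\mathbb R$. Call $\succeq$ \emph{aggregate} if it is represented by $\Phi\big(\sum_{i\in J}s(i),x(J)\big)$, where each $\Phi(\cdot,x)$ is an increasing bijection of $\mathbb R$. The institution cares about total quality and composition, and the trade-off between them may vary with both.

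\begin{defn}\label{d:index}
A function $F:\MM_q\to\mathbb R$ is a \textbf{one-dimensional index} if, for some principal dimension $p$,
\begin{equation}\label{e:index}
F(m)=G(m_p)+\sum_{l\ne p}w_l\cdot m_l-\sum_{S\in\LL}\gamma_S\,\one[B(m)\subseteq S],
\end{equation}
where $w_l\in\mathbb R^{\Theta_l}$, $\gamma_S>0$, and
\begin{enumerate}
\item[(i)] $G$ is M-concave on $\Delta_q(\Theta_p)$;
\item[(ii)] $\LL$ is a possibly empty family of narrow boxes, any two of which are nested or disjoint;
\item[(iii)] for each $S\in\LL$, $G$ is affine on $\Delta_q(S_p)$.
\end{enumerate}
\end{defn}

The first term balances dimension $p$ and the second pays a fixed bonus per person. The third is a penalty that a single person from outside $S$ suffices to remove. Condition (iii) is automatic when $S_p$ is a single group.

\begin{prop}\label{p:main}
Let $q\ge3$, and let $\succeq$ be an aggregate preference that does not consider intersectionality. Then $C$ satisfies gross substitutes if and only if $\succeq$ is represented by
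\[
\sum_{i\in J}s(i)+F(M(J))
\]
for a one-dimensional index $F$. In that case $C$ also satisfies substitutes.
\end{prop}

Additive separability between scores and diversity is part of the conclusion. In the finite-score representation of \citet[Proposition 5]{celebi2023}, it comes from an acyclicity axiom; here it follows from gross substitutes and the richer domain.

The proof attaches a tree to each choice of $q-2$ individuals. The tree records how the candidates for the last two positions substitute for one another. I show that every edge cuts off a box, and that an edge cutting off a narrow box has the same length whenever the $q-2$ individuals lie in that box. These lengths are the penalties $\gamma_S$. The remaining edges cut along single dimensions, and cuts along two different dimensions cannot coexist in a tree.

The next two examples show that neither the penalties nor the bound on $q$ can be dropped.

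\begin{example}
There are two genders and two races. The institution loses one unit of utility if it selects only white men, and otherwise cares only about scores. This is an index with one penalty, so gross substitutes holds. Without penalties, the maximizers of \eqref{e:index} form a product set across dimensions, which these maximizers do not.
\end{example}

\begin{example}
Let $q=2$ and $\Theta=\{0,1\}^2$. Set $F=1$ if the two individuals have an odd number of ones in total, and $F=0$ otherwise. Then $F=1$ exactly when one identity lies in $\{00,11\}$ and the other in $\{01,10\}$. This is a concave function of the count in one category, so gross substitutes holds (Lemma \ref{l:scores}). Now fix either dimension as principal, and consider the three marginals with one individual from each of its groups. No penalty applies to them, so an index is affine along them. But $F$ takes the values $1,0,1$. Hence $F$ is not an index, and no index has the same maximizers.
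\end{example}

\subsection{Ideal Distributions}

For the rest of the analysis all individuals have the same score, and $\succeq$ is an arbitrary complete preorder on $\Delta_q(\Theta)$. Appendix \ref{a:ext} allows finitely many scores. A set is \emph{ideal} if it is weakly preferred to every $q$-element set. I use the same word for its composition and its marginals.

\begin{prop}\label{p:ideal}
Let $q\ge3$ and $\emptyset\ne D\subseteq\MM_q$. The following are equivalent.
\begin{enumerate}
\item[(a)] $D$ is the set of ideal marginals of a preference that does not consider intersectionality and whose choice rule satisfies substitutes.
\item[(b)] $D$ is the set of maximizers of a one-dimensional index.
\end{enumerate}
\end{prop}

\begin{cor}\label{c:token}
Under (a), there is a dimension $p$ with the following property. Take $m\in D$ and $l\ne p$, and let $A$ be the set of groups in dimension $l$ with at least two members under $m$. Every redistribution of members among the groups in $A$ that leaves each of them nonempty yields an element of $D$.
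\end{cor}

For instance, let $q=4$, with two genders and two races. Suppose a set is ideal when the number of women plus the number of Black individuals is at least four. Some ideal sets omit a group, so the impossibility of \citet{celebi2023} does not apply. Yet two women and two Black individuals is ideal, and lowering either count to one is not. By Corollary \ref{c:token}, substitutes fails.

The next result holds for every capacity and for any statistics the institution may track. A \emph{report} is an injective map $r:\Theta\to\mathbb R^k$, extended to compositions by $r(x)=\sum_\theta x_\theta r(\theta)$.

\begin{prop}\label{p:report}
Suppose that $\succeq$ depends only on a report $r$ and $C$ satisfies substitutes. Then each extreme point of the convex hull of the ideal reports is the report of exactly one composition. In particular:
\begin{enumerate}
\item[(a)] If $\succeq$ does not consider intersectionality, some ideal set is drawn from a single group in each of at least $N-1$ dimensions.
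\item[(b)] If $\succeq$ depends only on cross-tabulations that each omit at least one dimension, some ideal set contains no member of some identity.
\end{enumerate}
\end{prop}

Part (a) contains Proposition 4 of \citet{celebi2023}, whose conclusion is that some ideal set omits one group. The number $N-1$ is best possible, because $G$ in \eqref{e:index} can have any prescribed unique maximizer. Part (b) says that an institution whose ideal sets all represent every identity needs the full cross-tabulation.

\subsection{Arbitrary Pools}

Suppose that all sets chosen from a pool with composition $y$ have the same composition $x$. Call an identity $\theta$ \emph{rationed} if $0<x_\theta<y_\theta$. The institution accepts some such individuals and turns others away, so these are the identities it is balancing.

\begin{prop}\label{p:pool}
Suppose that $\succeq$ does not consider intersectionality, $C$ satisfies substitutes, and the composition chosen from a given pool is unique. If $\theta\ne\theta'$ and $\eta\ne\eta'$ are rationed in that pool, there is a dimension $l$ with $\theta_l\ne\theta'_l$ and $\eta_l\ne\eta'_l$. In particular, if $N=2$, there is a dimension in which each group contains at most one rationed identity.
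\end{prop}

One might expect the last sentence to hold for every $N$, or even that every such choice rule is induced by a one-dimensional index. Both statements are false.

\begin{example}\label{x:three}
Let $N=3$, $q=12$ and $\Theta_l=\{0,1,2,3,4\}$, with dimensions indexed modulo 3. For each $l$ and $n\in\{1,2\}$, let $\theta^{l,n}$ have groups $0,n,n+2$ in dimensions $l,l+1,l+2$. Choose six numbers $\varepsilon_{l,n}\in(0,1/10)$ that, together with $1$, are linearly independent over $\mathbb Q$. Group $0$ costs nothing in any dimension. Group $n$ in dimension $l+1$ costs $1+\varepsilon_{l,n}$, and group $n+2$ in dimension $l+2$ costs $1-\varepsilon_{l,n}$. The institution minimizes the total cost of its members' groups, and breaks ties by minimizing $\sum_l\big(m_l(1)^2+m_l(2)^2\big)$.

This preference depends only on marginals, and Appendix \ref{a:example} verifies substitutes. From a pool with three individuals of each $\theta^{l,n}$, the unique choice has two of each. All six identities are rationed, and for every $l$ the identities $\theta^{l,1}$ and $\theta^{l,2}$ share a group in dimension $l$. No index induces this choice. If $p$ is principal, replacing a $\theta^{p,1}$ by a $\theta^{p,2}$ leaves $m_p$ and $B(m)$ unchanged, and so does the reverse replacement. The two therefore change the index by opposite amounts.
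\end{example}

\section{Conclusion}

An institution that looks only at marginals can satisfy substitutes, but its options are few. It can balance one dimension, award fixed bonuses, and penalize certain homogeneous selections. For $q\ge3$, this description is complete for aggregate preferences under gross substitutes and for the ideal sets of arbitrary ordinal preferences. I do not classify the case $q=2$. Nor do I parametrize entire ordinal choice rules: Proposition \ref{p:pool} is a necessary condition, and Example \ref{x:three} shows that any parametrization must go beyond one-dimensional indices.

\appendix
\section{Proofs}

\subsection{Preliminaries}

A \emph{split} of $V$ is a partition into two nonempty sides $T$ and $T^c$. Let $\delta_T(a,b)$ equal $1$ if the split separates $a$ from $b$, and $0$ otherwise. Two splits are \emph{compatible} if a side of one is disjoint from a side of the other. A nonempty set $X\subseteq\Delta_q(V)$ is \emph{M-convex} if, whenever $x,y\in X$ and $x_v>y_v$, there is $v'$ with $x_{v'}<y_{v'}$ and $x-v+v'\in X$. This is equivalent to the usual two-sided definition \citep[Theorem 4.3]{murota2003}. I use three published results.

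\begin{enumerate}
\item[(F1)] \emph{Local exchange} \citep[Theorem 6.4]{murota2003}. A function $f:\Delta_q(V)\to\mathbb R$ is M-concave if and only if, for each $z\in\Delta_{q-2}(V)$, the function $H(a,b)=f(z+a+b)$ satisfies
\begin{equation}\label{e:four}
H(a,b)+H(c,d)\le\max\{H(a,c)+H(b,d),\ H(a,d)+H(b,c)\}
\end{equation}
for all $a,b,c,d\in V$, not necessarily distinct.
\item[(F2)] \emph{Tree metrics} (\citealp{buneman1974}; \citealp[Chapter 7]{semple2003}). A symmetric function on $V\times V$ with zero diagonal satisfies \eqref{e:four} if and only if it equals $\sum_T\gamma_T\delta_T$, with all $\gamma_T>0$, for a possibly empty family of pairwise compatible splits.
\item[(F3)] \emph{Transformation by networks} \citep[Section 9.6]{murota2003}. Let $X\subseteq\Delta_q(V)$ be M-convex and $\kappa:V\times V\to\mathbb R$. Let $-f(x)$ be the minimum of $\sum_{a,b}\kappa(a,b)\xi_{ab}$ over $\xi\in\mathbb Z_+^{V\times V}$ whose row sums are $x$ and whose vector of column sums lies in $X$. Then $f$ is M-concave on $\Delta_q(V)$.
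\end{enumerate}

For $f:\Delta_q(V)\to\mathbb R$ and $z\in\Delta_{q-2}(V)$, define
\[
\rho^f_z(a,b)=2f(z+a+b)-f(z+2a)-f(z+2b).
\]

\begin{lem}\label{l:tree}
(a) $f$ is M-concave if and only if each $\rho^f_z$ is a positive combination $\sum_T\gamma_T\delta_T$ of pairwise compatible splits, possibly empty. I call these the splits at $z$. Whichever side $T$ of each split is used, this identity is equivalent to the existence of $\alpha:V\to\mathbb R$ with
\begin{equation}\label{e:tree}
f(z+a+b)=\alpha(a)+\alpha(b)-\sum_T\gamma_T\one_T(a)\one_T(b).
\end{equation}
(b) For $W\subseteq V$, $f$ is affine on $\Delta_q(W)$ if and only if $\rho^f_z$ vanishes on $W\times W$ for all $z\in\Delta_{q-2}(W)$.
\end{lem}

\begin{proof}
(a) The function $f(z+a+b)$ satisfies \eqref{e:four} exactly when $\rho_z^f$ does, so (F1) and (F2) apply. For \eqref{e:tree}, use $\delta_T(a,b)=\one_T(a)+\one_T(b)-2\one_T(a)\one_T(b)$.

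(b) Necessity is clear. If these functions vanish, then $f(z+b+a)-f(z+b+a')$ does not depend on $b\in W$, for $a,a'\in W$. Any two elements of $\Delta_{q-1}(W)$ are connected by one-person changes. So $f(y+a)-f(y+a')$ does not depend on $y\in\Delta_{q-1}(W)$, and $f$ is affine.
\end{proof}

The next lemma does not use the product structure of $\Theta$. Its last two steps are standard \citep[cf.][]{fujishige2003}.

\begin{lem}\label{l:scores}
An aggregate preference satisfies gross substitutes if and only if it is represented by $U(J)=\sum_{i\in J}s(i)+f(x(J))$ with $f$ M-concave. Such a preference also satisfies substitutes.
\end{lem}

\begin{proof}
\emph{Gross substitutes implies separability.} Fix $z\in\Delta_{q-1}(\Theta)$ and identities $a,b$. Define $\tau$ by $\Phi(t,z+a)=\Phi(\tau(t),z+b)$. Suppose that $\tau(t)-t\ne\tau(t')-t'$ for some $t>t'$, and take $\beta$ strictly between these numbers.

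Form a pool from $q-1$ individuals with composition $z$ and score $K$ each, an $a$ with score $t-(q-1)K$, and a $b$ with score $t-(q-1)K+\beta$. Form a second pool by lowering the score of one of the first $q-1$ by $t-t'$. In either pool, rejecting one of the first $q-1$ leaves a total score of at most $2t+\beta-qK$, which is not optimal for large $K$. So the choice is between $a$ and $b$. It is decided by the sign of $\tau(t)-t-\beta$ in the first pool and by the sign of $\tau(t')-t'-\beta$ in the second. These signs are opposite, contradicting gross substitutes.

Thus $\tau(t)-t$ is constant. Fix a composition $x^0$. Chaining one-person changes gives numbers $f(x)$ with $\Phi(t,x)=\Phi(t+f(x),x^0)$ for all $t$. Hence $U$ represents $\succeq$.

\emph{Gross substitutes implies M-concavity.} Suppose \eqref{e:four} fails at $z,a,b,c,d$. Take $q-2$ individuals with composition $z$ and very high scores, and four more with identities $a,b,c,d$. Choose the scores of these four so that each pair among them ties with the complementary pair. This is possible because the three linear equations are independent. By the failure of \eqref{e:four}, exactly the pairs $\{a,b\}$ and $\{c,d\}$ are optimal. After the score of $a$ is lowered, only $\{c,d\}$ is optimal. So $b$ is no longer chosen, a contradiction.

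\emph{Sufficiency.} For $q$-element sets $J,J'$ and $i\in J\setminus J'$, there is $j\in J'\setminus J$ with
\[
U(J)+U(J')\le U(J-i+j)+U(J'+i-j).
\]
Indeed, take $j$ with identity $\theta(i)$ if $J'\setminus J$ has one, and use M-concavity otherwise. Now let $\tilde J\subseteq J\in C(I)$. Remove individuals outside $\tilde J$ or lower their scores, leaving at least $q$ (otherwise there is nothing to prove). Let $J'$ be a new choice with as many members of $\tilde J$ as possible. If $i\in\tilde J\setminus J'$, take $j$ as above. Optimality of $J$ gives $U(J'+i-j)\ge U(J')$ at the old scores, and hence at the new ones. Since $j\notin\tilde J$, this contradicts the choice of $J'$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

If $\succeq$ does not consider intersectionality, the function $f$ in Lemma \ref{l:scores} depends only on marginals. So it suffices to prove the following.

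\begin{lem}\label{l:class}
For $q\ge3$, $F\circ M$ is M-concave if and only if $F$ is a one-dimensional index.
\end{lem}

For $m\in\MM_{q-2}$, write $H_m(a,b)=F(m+a+b)$, and write $\rho_m$ for $\rho_z^{F\circ M}$ at any $z$ with $M(z)=m$. Since $q\ge3$, the box $B(m)$ is nonempty.

\paragraph{Sufficiency.} Let $F$ be an index and fix $m$. Then $H_m$ has the form \eqref{e:tree}, with two kinds of sets: the cylinders over the splits of $G$ at $m_p$, and the boxes $S\in\LL$ that contain $B(m)$. The cylinders are pairwise compatible by (i), and the boxes are nested by (ii). If $S\supseteq B(m)$ is in $\LL$, then $\rho^G_{m_p}$ vanishes on $S_p\times S_p$ by (iii). So $S$ lies on one side of each cylinder split. All the splits are therefore compatible, and Lemma \ref{l:tree} applies.

\paragraph{Necessity.} Let $F\circ M$ be M-concave. Write $(a,d)\equiv(b,c)$ if $M(a+d)=M(b+c)$, and let $a[l{:}g]$ denote $a$ with its $l$th group replaced by $g$. Call a function $\varphi$ on $\Theta$ \emph{additive} if it is a sum of functions of single coordinates. Equivalently, $\varphi(a)+\varphi(d)=\varphi(b)+\varphi(c)$ whenever $(a,d)\equiv(b,c)$.

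\medskip\noindent\textbf{Step 1: If $\nu\in\MM_{q-1}$, $a,b\in B(\nu)$ and $(a,d)\equiv(b,c)$, then}
\begin{equation}\label{e:rect}
F(\nu+a)+F(\nu+d)=F(\nu+b)+F(\nu+c).
\end{equation}
Apply \eqref{e:four} at $\nu-a$ to the pairs $(a,a)$ and $(b,c)$. Since $\nu-a+b+c=\nu+d$, this gives ``$\le$'' in \eqref{e:rect}. The same argument at $\nu-b$ gives ``$\ge$''.

\medskip\noindent\textbf{Step 2: Every split at $m$ has a side that is a box.} Fix $a\in B(m)$ and let $(a,d)\equiv(b,c)$. Both $B(m+b)$ and $B(m+d)$ contain $a$ and $b$. Apply \eqref{e:rect} at $m+b$ and at $m+d$, and use $H_m(a,d)=H_m(b,c)$:
\begin{align*}
H_m(a,b)+H_m(b,d)&=H_m(b,b)+H_m(a,d),\\
H_m(b,d)+H_m(d,c)&=H_m(d,d)+H_m(b,c).
\end{align*}
Equivalently,
\[
\rho_m(a,b)+\rho_m(b,d)=\rho_m(a,d),\qquad \rho_m(b,d)+\rho_m(d,c)=\rho_m(b,c).
\]
Each $\delta_T$ obeys the triangle inequality and has positive weight, so these equalities hold split by split. Let $S$ be the side of a split that contains $a$. By the first equality, $d\in S$ implies $b\in S$, and symmetrically $c\in S$. By the second, $b,c\in S$ implies $d\in S$.

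Take $b=a[l{:}d_l]$ and $c=d[l{:}a_l]$, and use induction on the number of coordinates in which $d$ differs from $a$. It follows that $d\in S$ if and only if $a[l{:}d_l]\in S$ for every $l$. So $S$ is a box, and it is either a cylinder or narrow.

The complement of a narrow box projects onto all of $\Theta_l$ for each $l$, so the only box containing it is $\Theta$. This has two consequences. First, a narrow side contains all of $B(m)$, since $a\in B(m)$ was arbitrary and the other side is not a box. Second, two narrow sides intersect and do not cover $\Theta$, so compatibility makes them nested.

Let $\LL(m)$ be this chain of narrow sides, with weights $\gamma_S(m)$, and set $\gamma_S(m)=0$ for all other narrow boxes. Let $\mathcal C(m)$ contain one side of each cylinder split. Then \eqref{e:tree} reads
\begin{equation}\label{e:local}
\begin{split}
H_m(\theta,\eta)=\alpha_m(\theta)+\alpha_m(\eta)&-\sum_{T\in\mathcal C(m)}\gamma_T(m)\one_T(\theta)\one_T(\eta)\\
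&-\sum_{S\in\LL(m)}\gamma_S(m)\one_S(\theta)\one_S(\eta).
\end{split}
\end{equation}
The left side and both sums depend only on $M(\theta+\eta)$. Hence $\alpha_m$ is additive.

\medskip\noindent\textbf{Step 3: For a narrow box $S$, the weight $\gamma_S(m)$ is the same for all $m$ with $B(m)\subseteq S$.} Let $\nu=m+\theta$. Indicators of cylinders are additive. So by \eqref{e:local}, the function $\eta\mapsto F(\nu+\eta)$ is an additive function plus
\[
t(\eta)=\sum_{S\in\LL(m),\ S\supseteq B(\nu)}\gamma_S(m)\,\one[\eta\notin S].
\]
I claim that $t$ depends only on $\nu$. Fix $a\in B(\nu)$ and put $t_l(g)=t(a[l{:}g])$. The boxes in the sum form a chain and contain $a$, so $t(\eta)=\max_l t_l(\eta_l)$ and $t(a)=0$. For $l\ne l'$, the additive part cancels in
\begin{multline*}
F(\nu+a[l{:}g])+F(\nu+a[l'{:}h])-F(\nu+a[l{:}g][l'{:}h])-F(\nu+a)\\
=\min\{t_l(g),t_{l'}(h)\}.
\end{multline*}
The largest box in the chain is narrow. So for every $l$ there are $l'\ne l$ and $h$ with $t_{l'}(h)=\max t$; this is trivial if the chain is empty. Therefore $t_l(g)$ is the maximum of the left side over $l'\ne l$ and $h$, which proves the claim.

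The function $t$ determines the chain, as its sublevel sets other than $\Theta$. It also determines the weights, as the gaps between its consecutive values. Consequently $\gamma_S(m)=\gamma_S(m')$ whenever $m+\theta=m'+\theta'$ and $B(m+\theta)\subseteq S$. Any two elements of $\MM_{q-2}$ supported in $S$ are connected by such steps, which proves Step 3.

Write $\gamma_S$ for the common value, and let $\LL=\{S:\gamma_S>0\}$. If two members of $\LL$ contain an identity $\theta$, both belong to $\LL(M((q-2)\theta))$ and are nested. This gives (ii).

\medskip\noindent\textbf{Step 4: Removing the penalties leaves a separable function.} For $\mu\in\MM_q$, let
\[
\tilde F(\mu)=F(\mu)+\sum_{S\in\LL}\gamma_S\one[B(\mu)\subseteq S].
\]
By Step 3, $\tilde F(m+\theta+\eta)$ is given by \eqref{e:local} without its last sum. Hence $\eta\mapsto\tilde F(\nu+\eta)$ is additive for every $\nu\in\MM_{q-1}$.

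Starting at $\mu$, consider a one-person move from $g$ to $g'$ in dimension $l$, and one from $h$ to $h'$ in dimension $l'\ne l$. Choose $\theta\in B(\mu)$ with $\theta_l=g$ and $\theta_{l'}=h$. Additivity at $\nu=\mu-\theta$ says that the first move has the same effect on $\tilde F$ before and after the second. Thus the effect of a move in dimension $l$ depends only on $\mu_l$. It follows that $\tilde F(\mu)=\sum_lF_l(\mu_l)$ for some functions $F_l$.

\medskip\noindent\textbf{Step 5: At most one $F_l$ is not affine.} Evaluate $\rho^{\tilde F\circ M}$ at two identities that differ only in dimension $l$. This shows that $\rho^{F_l}_{m_l}$ is the weighted sum of those splits in $\mathcal C(m)$ that cut dimension $l$. By Lemma \ref{l:tree}(a), each $F_l$ is M-concave.

Suppose that $F_l$ and $F_{l'}$ are both not affine, with $l\ne l'$. The components of $m$ can be chosen independently. So by Lemma \ref{l:tree}(b), some $\mathcal C(m)$ contains cylinders in both dimensions. Such splits are incompatible, a contradiction. Choose $p$ so that $F_l$ is affine for all $l\ne p$, and let $G$ be $F_p$ plus the constant terms. This gives \eqref{e:index} and (i).

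For (iii), take $S\in\LL$ and $z\in\Delta_{q-2}(S_p)$. Choose $m$ with $m_p=z$ and $B(m)\subseteq S$. Since $S$ restricts some dimension other than $p$, its complement meets both sides of every cylinder split in dimension $p$. Compatibility therefore puts $S$ inside one side of each such split at $m$. So $\rho^G_z$ vanishes on $S_p\times S_p$, and Lemma \ref{l:tree}(b) gives (iii). \qed

\subsection{Proofs of Proposition \ref{p:ideal} and Corollary \ref{c:token}}

\begin{lem}\label{l:ideal}
Under substitutes, the set $X$ of ideal compositions is M-convex.
\end{lem}

\begin{proof}
Let $x,y\in X$ and $x_\theta>y_\theta$. Realize $x$ and $y$ by sets $J$ and $J'$ that overlap as much as possible, and take $i\in J\setminus J'$ with identity $\theta$. We have $J\in C(J\cup J')$. After $i$ is removed, some choice has the form $J-i+j$ with $j\in J'\setminus J$. It is ideal because $J'$ is still available. By maximal overlap, $x_{\theta(j)}<y_{\theta(j)}$.
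\end{proof}

If (b) holds with index $F$, then the preference represented by $F\circ M$ satisfies substitutes by Lemmas \ref{l:scores} and \ref{l:class}. This gives (a).

Suppose (a) holds. By Lemma \ref{l:ideal}, $X=\{x:M(x)\in D\}$ is M-convex. Let $\kappa(a,b)$ be the number of dimensions in which $a$ and $b$ differ, and let $f$ be the M-concave function given by (F3). I claim that
\[
f(x)=-\min_{m\in D}\ \frac12\sum_l\|M(x)_l-m_l\|_1 .
\]
To turn $x$ into a composition with marginals $m$, at least $\frac12\|M(x)_l-m_l\|_1$ individuals must change group in dimension $l$. Relabeling each dimension separately attains all these bounds at once. The resulting composition is in $X$, because $X$ contains \emph{every} composition with marginals $m$. This proves the claim.

Hence $f=F\circ M$ for a function $F$ whose set of maximizers is $D$. By Lemma \ref{l:class}, $F$ is a one-dimensional index, which gives (b).

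For the corollary, let $p$ be the principal dimension of $F$ and take $g,g'\in A$. Moving one person from $g$ to $g'$ leaves $m_p$ and $B(m)$ unchanged, so $w_l(g')\le w_l(g)$. By symmetry, $w_l$ is constant on $A$. The redistributions in the statement therefore change no term of \eqref{e:index}. \qed

\subsection{Proof of Proposition \ref{p:report}}

Let $\bar r$ be an extreme point. There is a linear functional $\lambda$ whose unique maximizer among the ideal reports is $\bar r$. Suppose that $x\ne y$ both have report $\bar r$, so both are ideal. Among the identities with $x_\theta\ne y_\theta$, choose $\theta$ to minimize $\lambda(r(\theta))$. By symmetry, assume $x_\theta>y_\theta$. Lemma \ref{l:ideal} gives $\eta$ with $x_\eta<y_\eta$ such that $x-\theta+\eta$ is ideal. Its report differs from $\bar r$ because $r$ is injective, and its value under $\lambda$ is at least $\lambda(\bar r)$. This is a contradiction.

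For (a), take $r=M$. Suppose a set has at least two groups in each of dimensions $l$ and $l'$. Then two of its members differ in both dimensions, since points of a grid that pairwise share a row or a column all lie in one row or one column. Swapping their groups in dimension $l$ changes the composition and preserves the marginals. So a composition determined by its marginals is mixed in at most one dimension.

For (b), let $r$ consist of all $N$ cross-tabulations that omit one dimension. It is injective because $N\ge2$. Choose groups $g_l\ne g'_l$ in each dimension, and put
\[
\omega_\theta=\prod_l\big(\one[\theta_l=g_l]-\one[\theta_l=g_l']\big).
\]
Then $\omega\ne0$, its entries lie in $\{-1,0,1\}$ and sum to zero, and $r(\omega)=0$. If $x$ contains every identity, then $x+\omega$ is another composition with the same report. \qed

\subsection{Proof of Proposition \ref{p:pool}}

Let $f$ represent $\succeq$, and identify pools and choices with their compositions. Substitutes implies that if $z$ is chosen from $y'$ and $y''\le y'$, then some choice from $y''$ is at least the coordinatewise minimum of $z$ and $y''$.

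Let $x$ be the unique choice from the given pool. Let $R$ be the set of identities $u$ such that $x$ is the unique choice from $x+u$. Every rationed identity belongs to $R$. I use two facts.
\begin{enumerate}
\item[(A)] If $u\in R$, every choice $z$ from a pool containing $x+u$ has $z_u\le x_u$.
\item[(B)] If $z\ne x$ and $z_u\le x_u$ for all $u\notin R$, then $f(z)<f(x)$.
\end{enumerate}
Fact (A) is substitutes applied to the subpool $x+u$. Fact (B) follows from (A) in the pool given by the coordinatewise maximum of $x$ and $z$.

Suppose the two pairs differ in disjoint sets of dimensions. Write each identity in two blocks: the dimensions in which $\theta$ and $\theta'$ differ, and the rest. Then
\[
\theta=(g,h),\quad\theta'=(g',h),\quad\eta=(e,k),\quad\eta'=(e,k'),
\]
with $g\ne g'$ and $k\ne k'$. Put $a=(g,k)$, $b=(g,k')$, $c=(g',k)$ and $d=(g',k')$, so that $M(a+d)=M(b+c)$.

\medskip\noindent\textbf{Case 1: The pairs share an identity.} Relabel so that $\theta=\eta=a$. Then $\eta'=b$ and $\theta'=c$. The composition $x^\circ=x-b-c+a+d$ ties with $x$, so $d\notin R$ by (B). Hence some choice from $x+d$ has the form $z=x+d-t$ with $t\ne d$. If $t$ were $b$ or $c$, then $z$ would have the marginals of $x+c-a$ or $x+b-a$. Both are worse than $x$ by (B), so $t\notin\{b,c\}$.

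By (A), $z$ is also chosen from $x+a+d$. Remove one $b$ from this pool. By substitutes, $x+d-b$ or $x+a+d-b-t$ is chosen. These have the marginals of $x+c-a$ and $x+c-t$, so both are worse than $x$ by (B). But $x^\circ$ is still available, a contradiction.

\medskip\noindent\textbf{Case 2: The four identities are distinct.} I first show that $a,b,c,d\in R$. Let $W(u)$ be the highest utility available in $x+u$. Then $W(u)\ge f(x)$, with equality on $R$. If one of the four lies outside $R$, then one outside $R$ maximizes $W$ among the four. Relabel so that it is $a$.

Some choice from $x+a$ has the form $x+a-t$ with $t\ne a$. The identity $t$ lies outside one of the two pairs. By symmetry, assume $t\notin\{\theta,\theta'\}$. Since $M(\theta+c)=M(\theta'+a)$, the composition $z=x-t-\theta'+\theta+c$ has utility $W(a)$. By (A), the highest utility in $x+\theta+c$ is $W(c)\le W(a)$. So $z$ is chosen from that pool. But $z_\theta>x_\theta$, contradicting (A).

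Now let $v=(e,h)$, and define
\[
x_0=x-\theta-\theta'-\eta-\eta',\qquad x'=x_0+2v+a+d,\qquad y'=x'+b+c.
\]
Then $M(x')=M(x)$. A $q$-element subset of $y'$ drops two individuals. It therefore keeps at most two of the displayed copies of $v$ and at least two of the displayed $a,b,c,d$. Pair each retained $v$ with a different retained $(g^*,k^*)$ among these, and replace the pair by the rationed identities $(g^*,h)$ and $(e,k^*)$. The marginals are unchanged, and the result consists of part of $x_0$ together with identities in $R$. By (B), its utility is at most $f(x)$. Hence $x'$ is chosen from $y'$.

Remove one $a$ from $y'$. By substitutes, $x'-a+b$ or $x'-a+c$ is chosen. These have the marginals of $x-\eta+\eta'$ and $x-\theta+\theta'$, so both are worse than $x$ by (B). But $x'-a-d+b+c$ is available and ties with $x$, a contradiction.

\medskip
Finally, let $N=2$. Two distinct identities that share a group in one dimension differ only in the other. So there cannot be such a rationed pair for both dimensions. \qed

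\subsection{Verification of Example \ref{x:three}}\label{a:example}

The cost of an identity is its number of nonzero groups plus a signed sum of the numbers $\varepsilon_{l,n}$. Terms cancel only when the identity agrees with some $\theta^{l,n}$ in dimensions $l+1$ and $l+2$. By linear independence, each class of identities with equal cost is one of the following:
\begin{enumerate}
\item[(1)] a single identity;
\item[(2)] a pair $\{\theta^{l,1}[l{:}g],\theta^{l,2}[l{:}g]\}$ with $g\ne0$;
\item[(3)] the six identities $\theta^{l,n}$, which cost $2$.
\end{enumerate}
The \emph{cutoff} of a pool is the cost of its $q$th cheapest member. Every choice takes all individuals below the cutoff and fills the remaining positions from the cutoff class.

In case (1) the composition is determined. In case (2) the only part of the tie-breaker that varies is $m_{l+1}(1)^2+m_{l+1}(2)^2$. In case (3), each identity with cost at most $2$ belongs to at most one of the six groups labeled $1$ or $2$. So in each case, on the identities at or below the cutoff, ties are broken by maximizing a sum of concave functions of the counts in disjoint categories. This function is M-concave and depends only on the cutoff. Assign each individual a score equal to a large negative multiple of her cost. Lemma \ref{l:scores} then gives substitutes for any removal that leaves the cutoff unchanged.

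Any other removal raises the cutoff or leaves fewer than $q$ individuals. Then every previously chosen individual who remains belongs to every choice. \qed

\section{Extensions}\label{a:ext}

\subsection{Finitely Many Scores}

\citet[Appendix B.3]{celebi2023} also proves his impossibility with finitely many scores. There, preferences are strictly increasing in each individual's score, and gross substitutes replaces substitutes. Propositions \ref{p:ideal} and \ref{p:report}(a) and Corollary \ref{c:token} hold in that setting whenever there are at least two scores, with no assumption that preferences are aggregate.

To see this, note that ideal sets contain only individuals with the top score. In the proof of Lemma \ref{l:ideal}, lower the score of $i$ instead of removing her. The set $J'$ remains available, so every new choice is ideal and excludes $i$. By gross substitutes, one such choice contains $J-i$, and the lemma follows. The necessity arguments use substitutes only through this lemma. For sufficiency in Proposition \ref{p:ideal}, use the utility $\sum_{i\in J}s(i)+F(M(J))$ and Lemmas \ref{l:scores} and \ref{l:class}.

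\end{document}
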